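\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title{Modular transformations and series for $1/\pi^2$ and $1/\pi^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to integrate a transformation formula for Ramanujan's
${}_3F_2$ functions so as to obtain a series for $1/\pi^2$.
This proves four series conjectured by Almkvist, Guillera and Sun.
Applying the same idea to the Jacobi theta functions, we find an infinite
family of series for $1/\pi^3$ which contains Gourevitch's series, and an
analogous family for every power $1/\pi^{k+1}$ with $k\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

For $\operatorname{Im}\tau>0$ write $q^r=e^{\pi i r\tau}$, and put
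$$\vartheta_2=\sum_{j\in\mathbf Z}q^{(j+1/2)^2},\quad
\vartheta_3=\sum_{j\in\mathbf Z}q^{j^2},\quad
\vartheta_4=\sum_{j\in\mathbf Z}(-1)^jq^{j^2},\quad
\alpha=\frac{\vartheta_2^4}{\vartheta_3^4}.$$
For $s\in\{\frac12,\frac13,\frac14,\frac16\}$, let
$$F_s(X)=\sum_{n=0}^\infty A_nX^n,\quad
A_n=\frac{(\frac12)_n(s)_n(1-s)_n}{(n!)^3},\quad
p(n)=(n+\tfrac12)(n+s)(n+1-s),$$
so that $(n+1)^3A_{n+1}=p(n)A_n$.

The functions $F_s$ have modular parametrizations, such as
$\vartheta_3^4=F_{1/2}(4\alpha(1-\alpha))$. Consequently they satisfy
transformation formulas, each with an algebraic multiplier.
Ramanujan's series for $1/\pi$ \cite{Ram} are obtained by differentiating a
multiplier at a singular value; see J.M.~Borwein and P.B.~Borwein
\cite[Chapter~5]{BB}. A.~Berkovich, H.H.~Chan and M.J.~Schlosser \cite{BCS}
expressed this derivative as a Wronskian of theta functions, and so wrote down
one series for $1/\pi$ for each degree.

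Much less is understood about higher powers of $\pi$.
J.~Guillera \cite{Gu02,Gu06} proved several series for $1/\pi^2$ by the
Wilf--Zeilberger (WZ) method, among them
\begin{equation}\label{Guillera}
\sum_{n=0}^\infty\frac{(\frac12)_n^5}{(n!)^5}\,\frac{20n^2+8n+1}{(-4)^n}=\frac8{\pi^2},
\end{equation}
and he conjectured in \cite{Gu03} that such series are related to modular
functions. B.~Gourevitch found numerically that
\begin{equation}\label{Gourevitch}
\sum_{n=0}^\infty\frac{(\frac12)_n^7}{(n!)^7}\,\frac{168n^3+76n^2+14n+1}{64^n}
=\frac{32}{\pi^3},
\end{equation}
and K.C.~Au \cite{Au} proved this, again with a WZ pair.
W.~Zudilin \cite{Zu1,Zu2} obtained further series for $1/\pi^2$ by
transforming Guillera's series and by squaring Ramanujan's.
Using Calabi--Yau differential equations, G.~Almkvist and Guillera
\cite[Section~3.2]{AG1} were led experimentally to series whose terms are not
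hypergeometric. In \cite{AG2} they pointed out that a theory of modular type
for all these formulas was missing.

In this article we show that series for $1/\pi^2$ and $1/\pi^3$ arise from the
same transformations as Ramanujan's series. One has to integrate the
multiplier along a path instead of differentiating it at a point.
Our general result for $1/\pi^2$ reads as follows.

\begin{Theorem}\label{main}
Let $a,b,c$ be real numbers, and define $B_n$ by $B_{-1}=0$, $B_0=1$ and
\begin{equation}\label{rec}
(n+1)^3B_{n+1}=(2n+1)(an^2+an+b)B_n-cn^3B_{n-1}.
\end{equation}
Suppose that, near $y=0$,
\begin{equation}\label{transf}
F_s(X(y))=m(y)\sum_{n=0}^\infty B_ny^n,
\end{equation}
where $X$ is a real rational function with a zero of order $\nu\ge1$ at $0$,
and $m$ is an algebraic function. Suppose also that there are numbers
$0<y_0<y_1\le\infty$ and $R>0$ with the following properties.
\begin{enumerate}[\rm(i)]
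\item $X$ increases from $0$ to $1$ on $[0,y_0]$ and decreases from $1$ to $0$
on $[y_0,y_1]$, and $X''(y_0)\neq0$.
\item $m$ is analytic and positive at every finite point of $[0,y_1]$. If
$y_1=\infty$, then $X=O(y^{-2})$ and $m\sim Cy^\sigma$ as $y\to\infty$, where
$C>0$ and $0<\sigma\le1$.
\item $B_n=O(R^nn^{-3/2})$, $Ry_0<1$, and $RyX(y)\le1$ for $0<y<y_1$.
\end{enumerate}
Then, with $t=yX(y)$,
\begin{equation}\label{mainid}
\sum_{n=0}^\infty A_nB_n\int_0^{y_1}t^n
\left(\frac{n^3}{\nu^2my}-p(n)\Big(mX'+\frac{ct}{\nu^2m}\Big)\right)dy
=\frac{2\sin^2\pi s}{\pi^2}.
\end{equation}
\end{Theorem}

For the simplest transformations the integrals in \eqref{mainid} are beta
integrals. Bailey's cubic transformation, for instance, gives
\eqref{Guillera}. More importantly, Theorem~\ref{main} reaches series whose
terms are not hypergeometric. Let
\begin{gather*}
\mathsf D_n=\sum_{j=0}^n\binom nj^2\binom{2j}j\binom{2n-2j}{n-j},\qquad
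\mathsf K_n=\sum_{j=0}^n\binom{2j}j^2\binom{2n-2j}{n-j}^2,\\
\mathsf Z_n=\sum_{j\ge0}(-1)^j3^{n-3j}\binom n{3j}\binom{n+j}j\frac{(3j)!}{(j!)^3}.
\end{gather*}
The $\mathsf D_n$ are the Domb numbers and the $\mathsf Z_n$ are the
Almkvist--Zudilin numbers.

\begin{Theorem}\label{four}
We have
\begin{align}
\sum_{n=0}^\infty\binom{2n}n^2\mathsf D_n\,\frac{40n^2+26n+5}{(-256)^n}
&=\frac{24}{\pi^2},\label{S1}\\
\sum_{n=0}^\infty\binom{2n}n^2\mathsf Z_n\,\frac{803n^2+416n+68}{(-729)^n}
&=\frac{486}{\pi^2},\label{S2}\\
\sum_{n=0}^\infty\binom{2n}n^2\mathsf K_n\,\frac{36n^2+12n+1}{1024^n}
&=\frac{32}{\pi^2},\label{S3}\\
\sum_{n=0}^\infty\frac{(3n)!}{(n!)^3}\,\mathsf K_n\,\frac{25n^2-15n-6}{512^n}
&=\frac{192}{\pi^2}.\label{S4}
\end{align}
\end{Theorem}

Series \eqref{S1} was conjectured by Z.-W.~Sun \cite{Sun}. All four were found
experimentally by Almkvist and Guillera \cite[Section~3.2]{AG1}. We know of no
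earlier proof of any of them.

If the path is a closed loop, the integrals become residues and one more
factor $1/\pi$ appears. To describe the result, let
$$x=\frac1{4\alpha(1-\alpha)}=\frac1{64q}\prod_{j=1}^\infty(1+q^{2j-1})^{24},
\qquad \phi=\sqrt2\,\vartheta_2\vartheta_4,\qquad \theta_q=q\frac d{dq}.$$
Fix $0<\lambda<1$. For a function $g$ of $\tau$ we write
$\widetilde g(\tau)=g(\tau+2\lambda)$, and $\CT$ denotes the constant term of a
Laurent series in $q$.

\begin{Theorem}\label{cube}
Let $\mu=i\phi^2/\widetilde\phi^{\,2}$ and
$$c_n(\lambda)=\CT\left[(x\widetilde x)^n\left((n+\tfrac12)^3\mu\,\theta_qx
+n^3\frac{\theta_q\widetilde x}{\mu\widetilde x}\right)\right].$$
Then
\begin{equation}\label{cubeid}
\sum_{n=0}^\infty\frac{(\frac12)_n^6}{(n!)^6}\,c_n(\lambda)
=\frac{\lambda^2+(1-\lambda)^2}{\pi^3},
\end{equation}
and the series converges geometrically. Each $c_n(\lambda)$ is a rational
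linear combination of $\sin\pi\lambda,\sin3\pi\lambda,\dots,\sin(2n+1)\pi\lambda$.
If $\lambda$ is rational, then $\sum c_n(\lambda)z^n$ is an algebraic function
of $z$.
\end{Theorem}

Thus every rational $\lambda$ gives a series for $1/\pi^3$ with algebraic
terms, in the way that every degree gives a series for $1/\pi$.
The case $\lambda=\frac12$ is \eqref{Gourevitch}.

Theorem~\ref{cube} comes from the case $k=2$ of a formula which holds for all
$k\ge1$. Let $\varepsilon\in\{0,1\}$ with $\varepsilon\equiv k\pmod2$, let
$H(z)={}_2F_1(\frac14,\frac14;1;z)$, and write
$$H(z)^k=\sum_{n=0}^\infty a_nz^n,\qquad
\frac{H(z)^k}{(1-z)^{\varepsilon/2}}=\sum_{n=0}^\infty b_nz^n,\qquad
w=\frac{i(\vartheta_4^4-\vartheta_2^4)}{\phi^2}.$$

\begin{Theorem}\label{allpowers}
For $N\ge0$ let
$$U_N=\frac1{\phi^k}\sum_{n<N}a_nx^n,\qquad
V_N=\frac{w^\varepsilon}{\phi^k}\sum_{n<N}b_nx^n,\qquad
S_N=\CT\big[\widetilde V_N\,\theta_q^{k+1}U_N\big].$$
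Then
\begin{equation}\label{allid}
\sum_{N=0}^\infty(S_{N+1}-S_N)
=\frac{k!\,\big((i\lambda)^k-(1-\lambda)^k\big)}{2\,i^{k+1}}\cdot\frac1{\pi^{k+1}},
\end{equation}
and the series converges geometrically. If $\lambda$ is rational, its terms
lie in a cyclotomic field.
\end{Theorem}

The right-hand side of \eqref{allid} is nonzero unless $4\mid k$ and
$\lambda=\frac12$.

We prove Theorem~\ref{main} in Section~2 and deduce Theorem~\ref{four} and
\eqref{Guillera} from it in Section~3. Section~4 contains the proof of
Theorem~\ref{allpowers}. In Section~5 we derive Theorem~\ref{cube} and work out
the cases $\lambda=\frac12$ and $\lambda=\frac14$.

\section{The series for $1/\pi^2$ attached to a transformation formula}

Throughout this section the hypotheses of Theorem~\ref{main} are in force. Let
$$G(y)=\sum_{n=0}^\infty B_ny^n,\qquad G_N(y)=\sum_{n<N}B_ny^n,\qquad
\theta_X=X\frac d{dX},\qquad\theta_y=y\frac d{dy}.$$
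The functions $F_s$ and $G$ are annihilated by the operators
\begin{align*}
L&=\theta_X^3-Xp(\theta_X),\\
M&=\theta_y^3-y(2\theta_y+1)(a\theta_y^2+a\theta_y+b)+cy^2(\theta_y+1)^3,
\end{align*}
respectively. By \eqref{rec},
\begin{equation}\label{MGN}
MG_N=N^3y^N\left(cB_{N-1}y-B_N\right).
\end{equation}
We first lift \eqref{transf} to an identity between the two operators.

\begin{Lemma}\label{op}
For every analytic function $g$ of $y$,
$$L(mg)\,\frac{dX}X=\frac{Mg}{\nu^2m}\,\frac{dy}y.$$
\end{Lemma}

\begin{proof}
By Clausen's formula, $F_s$ is the square of
${}_2F_1(\frac s2,\frac{1-s}2;1;X)$, and $L$ is the symmetric square of the
corresponding Gauss operator. The latter has exponent differences
$0,\frac12,\frac12-s$, so its projective monodromy group is a Fuchsian
triangle group. Subgroups of finite index in this group are Zariski dense in
$PSL_2$. Hence every subgroup of finite index in the monodromy group of $L$
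acts irreducibly on the solutions of $L$.

Let $\mathcal W$ be the three-dimensional space of functions $f(X(y))/m(y)$
with $Lf=0$. Consider the loops in the $y$-plane which avoid the singular
points and along which $m$ returns to its initial branch. They preserve
$\mathcal W\cap\ker M$, and they act on $\mathcal W$ through a subgroup of
finite index in the monodromy group of $L$. Since
$G\in\mathcal W\cap\ker M$, we conclude that $\mathcal W=\ker M$.
The operators $g\mapsto L(mg)$ and $M$ are therefore proportional.
Put $\ell=yX'/X$ and $Q=1-2ay+cy^2$. As $\theta_X=\ell^{-1}\theta_y$,
a comparison of leading coefficients gives
\begin{equation}\label{prop}
L(mg)=\frac{(1-X)m}{\ell^3Q}\,Mg.
\end{equation}

Next we compare Wronskians. We have
$$M=Q\theta_y^3+\tfrac32(\theta_yQ)\theta_y^2+\cdots,\qquad
L=(1-X)\theta_X^3-\tfrac32X\theta_X^2+\cdots.$$
So if $g_1,g_2,g_3$ is a basis of $\mathcal W$, then $\det(\theta_y^jg_i)$ is a
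constant multiple of $Q^{-3/2}$, and $\det(\theta_X^j(mg_i))$ is a constant
multiple of $(1-X)^{-3/2}$. The second determinant is $m^3\ell^{-3}$ times the
first. Since $m(0)=1$ and $\ell(0)=\nu$, it follows that
$$\ell^2Q=\nu^2(1-X)m^2.$$
Substituting this in \eqref{prop} and using $dX/X=\ell\,dy/y$, we obtain the
lemma.
\end{proof}

For $0\le j\le n$ define
$$I(n,j)=n^3A_n\int_0^{y_1}X^{n-1}X'\,m\,G_j\,dy,$$
with $I(0,0)=0$. These integrals converge by (ii). The next lemma shows that
the series \eqref{mainid} telescopes.

\begin{Lemma}\label{steps}
For $n\ge0$,
\begin{align}
I(n+1,n+1)-I(n+1,n)&=p(n)A_nB_n\int_0^{y_1}t^nmX'\,dy,\label{step1}\\
I(n+1,n)-I(n,n)&=\frac{n^3A_n}{\nu^2}\int_0^{y_1}t^n\,
\frac{cB_{n-1}y-B_n}{my}\,dy,\label{step2}
\end{align}
where the right-hand side of \eqref{step2} is read as $0$ if $n=0$.
\end{Lemma}

\begin{proof}
Identity \eqref{step1} is immediate from $(n+1)^3A_{n+1}=p(n)A_n$, and
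\eqref{step2} is trivial for $n=0$. Let $n\ge1$ and $h=mG_n$. Since
$LX^n=n^3X^n-p(n)X^{n+1}$, we have
\begin{equation}\label{diff}
I(n+1,n)-I(n,n)=-A_n\int_{y=0}^{y_1}(LX^n)\,h\,\frac{dX}X.
\end{equation}
The symmetry $p(-1-n)=-p(n)$ means that $L$ is skew-adjoint with respect to
$dX/X$. Therefore
\begin{equation}\label{Lagrange}
\big((LX^n)h+X^nLh\big)\frac{dX}X=d\Lambda,
\end{equation}
where $\Lambda$ is $X^n$ times a linear combination of
$h,\theta_Xh,\theta_X^2h$ whose coefficients are polynomials in $X$.

The function $\Lambda$ is meromorphic in $y$ along $(0,y_1)$. By
Lemma~\ref{op}, the left-hand side of \eqref{Lagrange} has no pole on this
interval, not even at the critical point $y_0$. So $\Lambda$ has no pole there
either. At $y=0$, and at $y=y_1$ if $y_1$ is finite, the functions
$\theta_X^jh$ are bounded and $X$ vanishes. If $y_1=\infty$, then
$\theta_X^jh=O(y^n)$ and $X^n=O(y^{-2n})$ as $y\to\infty$. In all cases
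$\Lambda$ tends to $0$ at both ends of the interval. Hence \eqref{diff} equals
$$A_n\int_{y=0}^{y_1}X^nL(mG_n)\frac{dX}X
=\frac{A_n}{\nu^2}\int_0^{y_1}\frac{X^n\,MG_n}{my}\,dy,$$
and \eqref{step2} follows from \eqref{MGN}.
\end{proof}

The constant $1/\pi^2$ comes from the point where $X=1$.

\begin{Lemma}\label{limit}
We have $\displaystyle\lim_{N\to\infty}I(N,N)=-\frac{2\sin^2\pi s}{\pi^2}$.
\end{Lemma}

\begin{proof}
By Stirling's formula,
\begin{equation}\label{Stirling}
A_N\sim\frac{\sin\pi s}{(\pi N)^{3/2}}.
\end{equation}
Choose $y_2$ with $y_0<y_2<\min(y_1,1/R)$.

On $[0,y_2]$ the function $G$ is analytic, and $G_N-G=O((Ry_2)^N)$. Replacing
$G_N$ by $G$ and integrating by parts, we see that this interval contributes
\begin{equation}\label{near}
-N^2A_N\int_0^{y_2}X^N(mG)'\,dy+o(1)
\end{equation}
to $I(N,N)$. Write $X=1-\kappa(y-y_0)^2+\cdots$, where $\kappa>0$.
For $0\le y<y_0$ we have $(mG)'=F_s'(X)X'$, and \eqref{Stirling} implies that
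$F_s'(X)\sim\pi^{-1}\sin\pi s\,(1-X)^{-1/2}$ as $X\to1^-$. Therefore
$$(mG)'(y_0)=\frac{2\sqrt\kappa\,\sin\pi s}\pi.$$
By Laplace's method, the integral in \eqref{near} is asymptotic to
$(mG)'(y_0)\sqrt{\pi/(\kappa N)}$. Using \eqref{Stirling} again, we find that
\eqref{near} tends to $-2\sin^2\pi s/\pi^2$.

It remains to show that $(y_2,y_1)$ contributes $o(1)$. Note that $m|X'|$ is
integrable. Choose $\delta>0$ with $(1+\delta)X(y_2)<1$. Where
$Ry\le1+\delta$, we have $G_N=O((1+\delta)^N)$ and $X\le X(y_2)$, so this part
is exponentially small. Where $Ry>1+\delta$, condition (iii) gives
$G_N=O(N^{-3/2}(Ry)^{N-1})$ uniformly, so this part is
$$O\left(\int_0^{y_1}(Rt)^{N-1}m|X'|\,dy\right).$$
We have $0\le Rt\le1$, and $Rt=1$ at only finitely many points. The last
integral therefore tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Add \eqref{step1} and \eqref{step2}, and sum over $0\le n<N$. In the terms
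containing $B_{n-1}$, replace $n$ by $n+1$ and use
$(n+1)^3A_{n+1}=p(n)A_n$. We find that the sum of the first $N$ terms of
\eqref{mainid} equals
$$-I(N,N)-\frac c{\nu^2}N^3A_NB_{N-1}\int_0^{y_1}\frac{t^N}m\,dy.$$
By \eqref{Stirling} and (iii), the second term is
$O\big(\int_0^{y_1}(Rt)^Nm^{-1}dy\big)$. This tends to $0$, because $t/m$ is
integrable by (ii). Lemma~\ref{limit} completes the proof.
\end{proof}

\begin{Remark}{\rm
Lemma~\ref{steps} treats $I(n,j)$ as the potential function of a WZ pair
\cite{WZ}, and summing such a pair along a diagonal is the device used by
Guillera and Au. The difference is that our pair need not be hypergeometric,
and that it is produced by the transformation \eqref{transf}, without any
search.}
\end{Remark}

\section{Explicit examples of Theorem \ref{main}}

We need the following transformations, valid near $y=0$:
\begin{align}
F_{1/3}\left(\frac{108y}{(1+16y)^3}\right)
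&=(1+16y)\sum_{n=0}^\infty(-1)^n\mathsf D_ny^n,\label{T1}\\
F_{1/4}\left(\frac{256y}{(1+27y)^4}\right)
&=(1+27y)\sum_{n=0}^\infty(-1)^n\mathsf Z_ny^n,\label{T2}\\
F_{1/4}\left(\frac{16y(1-y)^2}{(1+y)^4}\right)
&=(1+y)\sum_{n=0}^\infty\mathsf K_n\Big(\frac y{16}\Big)^n,\label{T3}\\
F_{1/4}\left(\frac{16y^2(1-y)}{(2-y)^4}\right)
&=\Big(1-\frac y2\Big)\sum_{n=0}^\infty\mathsf K_n\Big(\frac y{16}\Big)^n,\label{T4}\\
F_{1/6}\left(\frac{27y}{(1+4y)^3}\right)&=\sqrt{1+4y}\;F_{1/2}(-y).\label{T5}
\end{align}
Identities \eqref{T1} and \eqref{T2} are modular equations of level $6$; see
M.D.~Rogers \cite{Rog}, Chan and Zudilin \cite{CZ}, and S.~Cooper and Zudilin
\cite{CoZ}. Identity \eqref{T5} is Bailey's cubic transformation \cite{Bai}.
For \eqref{T3} and \eqref{T4}, note that the sum on the right is
$${}_2F_1(\tfrac12,\tfrac12;1;y)^2
=\frac1{1-y}F_{1/2}\left(\frac{-4y}{(1-y)^2}\right)
=\frac1{\sqrt{1-y}}F_{1/2}\left(\frac{-y^2}{4(1-y)}\right)$$
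(see \cite[Chapter~5]{BB}), and apply the quadratic transformation
$$F_{1/2}(z)=(1-z)^{-1/2}F_{1/4}\big(-4z/(1-z)^2\big).$$

The sequences $(-1)^n\mathsf D_n$, $(-1)^n\mathsf Z_n$ and
$16^{-n}\mathsf K_n$ satisfy \eqref{rec} with
$$(a,b,c)=(-10,-4,64),\quad(-7,-3,81)\quad\text{and}\quad(1,\tfrac12,1),$$
respectively; see \cite{ASZ}.

In each case below we introduce a variable $u$ which increases from $0$ to $1$
as $y$ increases from $0$ to $y_1$. Conditions (i) and (ii) are then evident
from the formulas. In the first four cases one finds that
$$\frac{dy}{my}=\frac{du}u\qquad\text{and}\qquad
\Big(mX'+\frac{ct}{\nu^2m}\Big)dy=W\,du,$$
where $W$ is a polynomial in $u$. We put $J_n=\int_0^1t^n\,du$, and we denote
the integral in \eqref{mainid} by $T_n$. Thus
$$T_n=\frac{n^3}{\nu^2}\int_0^1t^n\frac{du}u-p(n)\int_0^1t^nW\,du.$$
All these integrals are evaluated by
$\int_0^1u^j(1-u)^l\,du=j!\,l!/(j+l+1)!$.

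\subsection{The series \eqref{S1}}
We use \eqref{T1}, with $s=\frac13$, $\nu=1$ and $y_1=\infty$.
If $u=16y/(1+16y)$, then
$$X=\frac{27}4u(1-u)^2,\qquad t=\frac{27}{64}u^2(1-u),\qquad
W=\frac{27}{16}(4-12u+u^2).$$
Here $y_0=1/32$ and $t\le1/16$. Since $\binom{2j}j\le4^j/\sqrt{j+1}$, the
inequality between the arithmetic and geometric means gives
$$\mathsf D_n\le4^n\sum_{j=0}^n\binom nj^2\frac1{j+1}
=\frac{4^n}{n+1}\binom{2n+1}n=O(16^nn^{-3/2}).$$
So (iii) holds with $R=16$. We have
$$\int_0^1t^n\frac{du}u=\frac{3n+1}{2n}J_n,\qquad
\int_0^1t^nW\,du=-\frac{9(16n+5)}{8(3n+2)}J_n.$$
As $p(n)=(2n+1)(3n+1)(3n+2)/18$, it follows that
$$T_n=\frac{3n+1}{16}\big(8n^2+(2n+1)(16n+5)\big)J_n
=\frac{3n+1}{16}(40n^2+26n+5)J_n.$$
Moreover,
$$(3n+1)A_nJ_n=\frac{(2n)!\,(3n)!}{108^n(n!)^5}\Big(\frac{27}{64}\Big)^n
\frac{(2n)!\,n!}{(3n)!}=\frac1{256^n}\binom{2n}n^2.$$
The right-hand side of \eqref{mainid} is $3/(2\pi^2)$, and \eqref{S1} follows.

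\subsection{The series \eqref{S2}}
In this case and the next two, $s=\frac14$. Thus
$$A_n=\frac{(4n)!}{256^n(n!)^4},\qquad p(n)=\frac{(2n+1)(4n+1)(4n+3)}{32},$$
and the right-hand side of \eqref{mainid} is $1/\pi^2$.

We use \eqref{T2}, with $\nu=1$ and $y_1=\infty$. If $u=27y/(1+27y)$, then
$$X=\frac{256}{27}u(1-u)^3,\quad t=\frac{256}{729}u^2(1-u)^2,\quad
W=\frac{256}{243}(1-u)(9-36u+u^2).$$
Here $y_0=1/81$ and $t\le16/729$. The nonzero finite singular points of $M$
are the zeros of $1+14y+81y^2$, which have modulus $1/9$. So (iii) holds with
$R=10$. We have
$$\int_0^1t^n\frac{du}u=\frac{4n+1}{2n}J_n,\qquad
\int_0^1t^nW\,du=-\frac{64(70n+17)}{243(4n+3)}J_n,$$
and hence
$$T_n=\frac{4n+1}{486}\big(243n^2+4(2n+1)(70n+17)\big)J_n
=\frac{4n+1}{486}(803n^2+416n+68)J_n.$$
Since $(4n+1)A_nJ_n=729^{-n}\binom{2n}n^2$, we obtain \eqref{S2}.

\subsection{The series \eqref{S3}}
We use \eqref{T3}, with $\nu=1$ and $y_1=1$. If $u=2y/(1+y)$, then
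$$X=4u(2-u)(1-u)^2,\qquad t=4u^2(1-u)^2,\qquad W=4(1-u)(2-7u+u^2).$$
Here $y_0=3-2\sqrt2$ and $t\le1/4$. As $0<16^{-n}\mathsf K_n\le n+1$,
condition (iii) holds with $R=11/10$. We have
$$\int_0^1t^n\frac{du}u=\frac{4n+1}{2n}J_n,\qquad
\int_0^1t^nW\,du=-\frac{10n+1}{4n+3}J_n,$$
and hence
$$T_n=\frac{4n+1}{32}\big(16n^2+(2n+1)(10n+1)\big)J_n
=\frac{4n+1}{32}(36n^2+12n+1)J_n.$$
Since $(4n+1)A_nJ_n=64^{-n}\binom{2n}n^2$, we obtain \eqref{S3}.

\subsection{The series \eqref{S4}}
We use \eqref{T4}, with $\nu=2$ and $y_1=1$. If $u=y/(2-y)$, then
$$X=4u^2(1-u^2),\qquad t=8u^3(1-u),\qquad W=4u(2-2u-u^2).$$
Here $y_0=2\sqrt2-2$ and $t\le27/32$, so (iii) again holds with $R=11/10$.
We have
$$\int_0^1t^n\frac{du}u=\frac{4n+1}{3n}J_n,\qquad
\int_0^1t^nW\,du=-\frac{(3n+1)(n-2)}{(4n+2)(4n+3)}J_n,$$
and hence
$$T_n=\frac{4n+1}{192}\big(16n^2+3(3n+1)(n-2)\big)J_n
=\frac{4n+1}{192}(25n^2-15n-6)J_n.$$
Since $(4n+1)A_nJ_n=32^{-n}(3n)!/(n!)^3$, we obtain \eqref{S4}.
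Theorem~\ref{four} is now proved.

\subsection{Guillera's series \eqref{Guillera}}
We use \eqref{T5}. Here $s=\frac16$, $B_n=(-1)^n(\frac12)_n^3/(n!)^3$,
$(a,b,c)=(-\frac12,-\frac18,0)$, $\nu=1$, $y_0=1/8$, $y_1=\infty$ and $R=1$.
If $u=4y/(1+4y)$, then
$$X=\frac{27}4u(1-u)^2,\qquad t=\frac{27}{16}u^2(1-u)\le\frac14,\qquad
m=(1-u)^{-1/2}.$$
This time let
$$J_n=\int_0^1t^n\sqrt{1-u}\,du
=\Big(\frac{27}{16}\Big)^n\frac{2\,(2n)!\,(\frac12)_n}{3(6n+1)(\frac12)_{3n}}.$$
Then
$$\int_0^\infty\frac{t^n\,dy}{my}=\frac{3(6n+1)}{4n}J_n,\qquad
\int_0^\infty t^nmX'\,dy=-\frac{27(6n+1)}{4(6n+5)}J_n,$$
so that $T_n=\frac3{32}(6n+1)(20n^2+8n+1)J_n$. Since
$A_n=27^{-n}(\frac12)_{3n}/(n!)^3$, we have
$$A_nT_n=\frac1{16}\,\frac{(\frac12)_n^2}{4^n(n!)^2}\,(20n^2+8n+1).$$
The right-hand side of \eqref{mainid} is $1/(2\pi^2)$, and \eqref{Guillera}
follows.

\begin{Remark}{\rm
We have not found a transformation for every conjectured series. In
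particular, we do not prove the two series of \cite[Section~3.2]{AG1} with the
polynomials $1071n^2+399n+46$ and $18n^2+7n+1$, the further series for
$1/\pi^2$ tabulated in \cite{AG2}, or Guillera's series involving the golden
ratio \cite[(8)]{Zu3}.}
\end{Remark}

\section{Theta functions and series for $1/\pi^{k+1}$}

We use the following classical facts \cite[Chapters~2, 3 and 5]{BB}.
The theta functions have no zeros in the upper half-plane, and
$$\vartheta_3^4=\vartheta_2^4+\vartheta_4^4,\qquad
\theta_q\alpha=\alpha(1-\alpha)\vartheta_3^4,\qquad \alpha|_{\tau=i}=\tfrac12.$$
For $\tau=iT$ with $T\ge1$ we have $\vartheta_3^2=H(1/x)$, and
$\vartheta_3^2$ and $\tau\vartheta_3^2$ span the solutions of the
hypergeometric equation of $H$ in the variable $1/x$. These facts imply that
\begin{equation}\label{basic}
\phi^4=\frac{\vartheta_3^8}x,\qquad w^2=1-x,\qquad
\Big(\frac{\theta_qx}x\Big)^2=(x-1)\phi^4.
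\end{equation}
The hypergeometric equation of $H$ is preserved by
$h(z)\mapsto z^{-1/4}h(1/z)$. Therefore $\phi$ and $\tau\phi$ span its
solutions in the variable $x$.

We shall integrate along the line $\operatorname{Im}\tau=1$. Let $\Gamma_+$
and $\Gamma_-$ be the open segments from $i$ to $i+2$ and from $i$ to $i-2$.

\begin{Lemma}\label{line}
On $\Gamma_\pm$ we have $|x|<1$ and
$$\frac{H(x)}\phi=\frac{\tau\mp1}{i\mp1}.$$
On $\Gamma_+$ the function $w$ is the principal value of $\sqrt{1-x}$.
\end{Lemma}

\begin{proof}
The product formula for $x$ shows that $|x(\tau)|\le x(i)=1$ when
$\operatorname{Im}\tau=1$, with equality only if $q>0$.

The quotient $H(x)/\phi$ is a linear function of $\tau$ on each component of
the set where $|x|<1$. On the segment $\tau=\pm1+iT$, $0<T\le1$, put
$r=e^{-\pi T}$. There
$$|x|=\frac1{64r}\prod_{j=1}^\infty(1-r^{2j-1})^{24},$$
which decreases to $0$ as $T\to0$. So this segment lies in the same component
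as $\Gamma_\pm$. As $T\to0$ we have $H(x)\to1$ and $|\phi|\to\infty$, and hence
the linear function vanishes at $\tau=\pm1$. The Taylor series of $H$
converges absolutely on the closed unit disc, and
$H(1)=\vartheta_3^2|_{\tau=i}=\phi(i)$. Hence the linear function equals $1$ at
$\tau=i$, and it is determined.

Finally, at $\tau=1+i$ we have $\vartheta_4^4-\vartheta_2^4>0$ and
$\phi^2/i>0$, so that $w>0$. The last assertion follows from \eqref{basic} by
continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allpowers}]
Under $\tau\mapsto\tau+2$, the functions $x$, $\phi$ and $w$ are multiplied by
$1$, $i$ and $-1$. So $\widetilde V_N\theta_q^{k+1}U_N$ has period $2$, and it
is a Laurent series in $q$ with finitely many negative powers. Its constant
term $S_N$ is a finite sum, and for rational $\lambda$ all the $S_N$ lie in one
cyclotomic field. Note that $S_0=0$.

Choose $0<\delta<\min(2\lambda,2-2\lambda)$. With derivatives taken with
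respect to $\tau$, we have
\begin{equation}\label{SNint}
2(\pi i)^{k+1}S_N=\int_{i-\delta}^{i+2-\delta}\widetilde V_N\,U_N^{(k+1)}\,d\tau.
\end{equation}
The sequences $a_n$ and $b_n$ are bounded, and $|x|\le1$ on the line of
integration. Hence $\widetilde V_N$ and $U_N^{(k+1)}$ are bounded on the path
by a fixed power of $N$. Put
$$P_\pm(\tau)=\Big(\frac{\tau\mp1}{i\mp1}\Big)^k.$$
By Lemma~\ref{line}, $U_N$ converges to $P_\pm$ at a geometric rate in a
neighbourhood of any compact subset of $\Gamma_\pm$. So do its derivatives to
those of $P_\pm$. In the same way $V_N$ converges to $P_+$ on compact subsets
of $\Gamma_+$.

Since $P_+^{(k+1)}=0$, the part of \eqref{SNint} from $i+\delta$ to
$i+2-\delta$ is exponentially small. On the remaining part, $\tau+2\lambda$
stays in a compact subset of $\Gamma_+$, and so we may replace
$\widetilde V_N$ by the polynomial $\widetilde P_+$. Define
$$\langle g,h\rangle=\sum_{j=0}^k(-1)^jg^{(j)}h^{(k-j)}.$$
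If $g$ is a polynomial of degree at most $k$, then
$\langle g,h\rangle'=gh^{(k+1)}$. Therefore, up to exponentially small errors,
\eqref{SNint} equals
$$\langle\widetilde P_+,U_N\rangle\Big|_{i-\delta}^{i+\delta},
\qquad\text{and hence}\qquad
\langle\widetilde P_+,P_+\rangle-\langle\widetilde P_+,P_-\rangle.$$
The last two pairings are constants. Evaluating at $\tau=\xi$ shows that$\langle(\tau-\xi)^k,(\tau-\eta)^k\rangle=k!\,(\eta-\xi)^k$. With
$\xi=1-2\lambda$ and $\eta=\pm1$, this gives
\begin{align*}
\langle\widetilde P_+,P_+\rangle&=k!\,\frac{(2\lambda)^k}{(i-1)^{2k}}=k!\,(i\lambda)^k,\\
\langle\widetilde P_+,P_-\rangle&=k!\,\frac{(2\lambda-2)^k}{(i-1)^k(i+1)^k}
=k!\,(1-\lambda)^k.
\end{align*}
Thus $S_N$ converges geometrically to the right-hand side of \eqref{allid}.
\end{proof}

\begin{Remark}{\rm
The operator $\theta_q^{k+1}$ on forms of weight $-k$ goes back to G.~Bol
\cite{Bol}, and $\langle g,h\rangle$ is the usual invariant pairing on
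polynomials of degree at most $k$. Series for any power of $1/\pi$ can of
course be obtained by multiplying Ramanujan's series. The point of
\eqref{allid} is that it extends \eqref{Gourevitch} to all powers by a single
construction. We do not claim that its terms are hypergeometric in general.}
\end{Remark}

\section{Series for $1/\pi^3$ and Gourevitch's series}

In this section $k=2$ and $s=\frac12$. By Clausen's formula $H^2=F_{1/2}$, so
that $a_n=b_n=A_n$ and $V_N=U_N$.

\begin{proof}[Proof of Theorem~\ref{cube}]
Let $f=\phi^2$, and let $L$ be the operator of Section~2 in the variable $x$.
Both $g\mapsto\theta_q^3(g/f)$ and $L$ annihilate $f$, $\tau f$ and
$\tau^2f$. Comparing leading coefficients with the help of \eqref{basic}, we
find that
$$\theta_q^3\Big(\frac gf\Big)=-f\,\frac{\theta_qx}x\,Lg.$$
Since $L\sum_{j<n}A_jx^j=-n^3A_nx^n$, this gives
\begin{equation}\label{Bol}
\theta_q^3U_n=n^3A_nx^{n-1}f\,\theta_qx.
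\end{equation}
For constant terms we may integrate by parts three times. Hence
$$S_{n+1}-S_n=\CT\big[(\widetilde U_{n+1}-\widetilde U_n)\,\theta_q^3U_{n+1}\big]
-\CT\big[(U_{n+1}-U_n)\,\theta_q^3\widetilde U_n\big].$$
Now $U_{n+1}-U_n=A_nx^n/f$ and $f/\widetilde f=-i\mu$. By \eqref{Bol} and
$(n+1)^3A_{n+1}=(n+\frac12)^3A_n$, we obtain
$$i(S_{n+1}-S_n)=A_n^2\,c_n(\lambda).$$
So \eqref{cubeid} follows from Theorem~\ref{allpowers}.

We can write $U_N=\sum_ju_jq^j$ with rational $u_j$, where
$j\in\mathbf Z+\frac12$ and $j\ge\frac12-N$. Then
\begin{equation}\label{sines}
iS_N=2\sum_{0<j<N}j^3u_ju_{-j}\sin2\pi j\lambda,
\end{equation}
which proves the assertion about the sines.

Finally, let $\lambda$ be rational. Then $x$ and $\widetilde x$ are modular
functions for commensurable groups, so they satisfy a modular equation. By
\eqref{basic}, $\mu$ is algebraic over $\mathbf C(x)$ as well. Thus
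$t=x\widetilde x$ is a function on an algebraic curve, and
$\omega_1=\mu\,dx$ and $\omega_2=d\widetilde x/(\mu\widetilde x)$ are
meromorphic differentials on it. We have
\begin{equation}\label{res}
c_n(\lambda)=(n+\tfrac12)^3\operatorname{Res}(t^n\omega_1)
+n^3\operatorname{Res}(t^n\omega_2),
\end{equation}
the residues being taken at $q=0$. For small $z$, the sum
$\sum_nz^n\operatorname{Res}(t^n\omega_j)$ is the sum of the residues of
$\omega_j/(1-zt)$ at the two points near $q=0$ where $t=1/z$. It is therefore
algebraic in $z$. The operator $z\,d/dz$ preserves algebraic functions, and
the proof is complete.
\end{proof}

For example, from
$$8U_1=q^{-1/2}+4q^{1/2}+\cdots,\qquad
4096\,U_2=q^{-3/2}+540q^{-1/2}+2430q^{1/2}+8536q^{3/2}+\cdots$$
and \eqref{sines}, we find that
$$c_0(\lambda)=\frac{\sin\pi\lambda}{64},\qquad
c_1(\lambda)=\frac{32953\sin\pi\lambda+28809\sin3\pi\lambda}{2^{17}}.$$
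In particular, $\lambda=\frac16$ gives a series for $13/(18\pi^3)$ with
rational terms. The residues in \eqref{res} may be computed in any local
parameter, and we use this in the two cases below.

\subsection{Case $\lambda=\frac12$}
The shift $\tau\mapsto\tau+1$ interchanges $\vartheta_3$ and $\vartheta_4$, and
it sends $\alpha$ to $\alpha/(\alpha-1)$. Therefore
$$\widetilde x=-\frac{(1-\alpha)^2}{4\alpha},\qquad
t=-\frac{1-\alpha}{16\alpha^2},\qquad\mu=\sqrt{1-\alpha},$$
and
$$\omega_1=-\frac{(1-2\alpha)\,d\alpha}{4\alpha^2(1-\alpha)^{3/2}},\qquad
\omega_2=-\frac{(1+\alpha)\,d\alpha}{\alpha(1-\alpha)^{3/2}}.$$
Let $g_j$ be the coefficient of $\alpha^j$ in $(1-\alpha)^{n-3/2}$. By
\eqref{res},
$$c_n(\tfrac12)=-\Big(-\frac1{16}\Big)^n\left(\frac{(2n+1)^3}{32}
(g_{2n+1}-2g_{2n})+n^3(g_{2n}+g_{2n-1})\right).$$
The binomial theorem gives
$$2(g_{2n+1}-2g_{2n})=-(g_{2n}+g_{2n-1})
=\Big(-\frac14\Big)^n\frac{(\frac12)_n}{n!}\,\frac{6n+1}{2n-1}.$$
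Since $64n^3-(2n+1)^3=(2n-1)(28n^2+8n+1)$, we conclude that
$$c_n(\tfrac12)=\frac{(\frac12)_n}{n!}\,\frac{(6n+1)(28n^2+8n+1)}{64^{n+1}}.$$
The right-hand side of \eqref{cubeid} is $1/(2\pi^3)$, and we arrive at
Gourevitch's series \eqref{Gourevitch}.

\subsection{Case $\lambda=\frac14$}
Let $v=(\vartheta_3-\vartheta_4)/(\vartheta_3+\vartheta_4)=2q+\cdots$.
The shift $\tau\mapsto\tau+\frac12$ sends $v$ to $iv$ and fixes
$\vartheta_3+\vartheta_4$. Since $1-\alpha=(1-v)^4/(1+v)^4$, we find that
$$x=\frac{(1+v)^8}{32v(1+v^2)(1-v)^4},\qquad
\widetilde x=\frac{(1+iv)^8}{32iv(1-v^2)(1-iv)^4},$$
$$t=\frac{(1+v)^7(1+iv)^7}{1024\,i\,v^2(1-v)^5(1-iv)^5},\qquad
\mu=e^{\pi i/4}\Big(\frac{1-v}{1-iv}\Big)^2\sqrt{\frac{1+v^2}{1-v^2}}.$$
With these functions, Theorem~\ref{cube} becomes
$$\sum_{n=0}^\infty\frac{(\frac12)_n^6}{(n!)^6}\,
\operatorname*{Res}_{v=0}\,t^n\left((n+\tfrac12)^3\mu\,dx
+n^3\frac{d\widetilde x}{\mu\widetilde x}\right)=\frac5{8\pi^3},$$
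and every term of this series is a rational multiple of $\sqrt2$.

\end{document}
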